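\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\lmn}{\lambda,\mu,\nu}
\newcommand{\lrw}[1][w]{c_{\lambda\mu}^{\,\nu}(#1)}
\DeclareMathOperator{\supp}{supp}
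\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cork}{cork}

\begin{document}

\title[Horn's problem for Kostant--Kumar modules]{Horn's problem for Kostant--Kumar modules:
facets and reduction formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B10, 05E10, 14L24, 14M15}
\keywords{Kostant--Kumar modules, refined Littlewood--Richardson coefficients, Horn inequalities,
Bott--Samelson varieties, reduction rules.}

\begin{abstract}
Let $w$ be an element of the Weyl group of a complex reductive group, and let $\lrw$ be the
multiplicity of $V(\nu)$ in the Kostant--Kumar module $K(\lambda,w,\mu)$. For every $w$ and in every
type, we determine the minimal system of inequalities for the cone generated by the triples with
$\lrw>0$. Apart from an explicit list of chamber walls, its facets are in bijection with certain
galleries along a reduced word for $w$. These are selected by a recursion on the rank, which needs no
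Schubert calculus. On each such facet, $\lrw$ equals a refined multiplicity for a maximal Levi
subgroup, attached to a Weyl group element that is read off from the gallery.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected complex reductive group with Weyl group $W$, and write $V(\lambda)$ for its
irreducible representation of highest weight $\lambda$. For $w\in W$, the extremal vectors
$v_\lambda\in V(\lambda)$ and $v_{w\mu}\in V(\mu)$ give a vector $v_\lambda\otimes v_{w\mu}$, and the
submodule of $V(\lambda)\otimes V(\mu)$ that it generates is the {\em Kostant--Kumar module}
\[ K(\lambda,w,\mu)\cong\bigoplus_\nu V(\nu)^{\oplus\lrw}. \]
As $w$ goes up the Bruhat order from $1$ to the longest element $w_0$, this module grows from the
Cartan component to the whole tensor product.

Deciding when $\lrw>0$ involves two problems. One is to describe the convex cone $\cone(w)$ generated
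by the triples $(\lmn)$ with $\lrw>0$. The other, saturation, is to compare these triples with the
lattice points of the cone. Kushwaha, Raghavan and Viswanath \cite{KRV} studied the second problem and
solved it for a class of pattern-avoiding permutations. The purpose of this paper is to solve the
first, for all $w$ and in all types.

The answer has three parts. The facets of $\cone(w)$ that contain a triple of regular weights are in
bijection with {\em admissible galleries} (Theorem~\ref{thm:main}). Admissibility consists of a count, a
support condition, and a condition on a cone $\cone_J(y)$ of the same kind for a maximal Levi subgroup.
The description is thus recursive, in the spirit of Horn's conjecture \cite{Horn}. On such a facet the
multiplicities themselves reduce to those of $y$ (Theorem~\ref{thm:red}). Finally, the dominance
inequalities that define facets are detected by the elements of length two below $w$
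(Theorem~\ref{thm:walls}).

For $w=w_0$ the facets are known. In type $A$ this is the work of Klyachko, Knutson--Tao and
Knutson--Tao--Woodward \cite{Kly,KT,KTW}. In general type, Belkale--Kumar \cite{BK} gave inequalities
in terms of a deformed cup product, and Ressayre \cite{Res} proved them irredundant. Reduction formulas
on the faces are due to King--Tollu--Toumazet and Derksen--Weyman in type $A$ \cite{KTT,DW}, and to
Brion, Roth and Ressayre in general \cite{Brion,Roth,Res2}. When $\lambda$ is very large, $\lrw$ is a
weight multiplicity of a Demazure module, and there Besson--Jeralds--Kiers found inequalities and
reduction rules \cite{BJK,BJK2}. Kundu \cite{Kundu} has a reduction-type formula for the refined
coefficients in type $A$, and Gupta--Raghavan--Viswanath \cite{GRV} have a vanishing criterion in terms
of the Shapovalov form.

Our tools come from geometric invariant theory. Attaching a face to a fixed component of a
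one-parameter subgroup, with the help of Luna's theorem \cite{Luna}, is Ressayre's method \cite{Res};
the analysis of stabilizers along a wall is as in Dolgachev--Hu \cite{DH}, and the uniqueness of the
parabolic is modelled on Kempf \cite{Kempf}. For quivers, recursive descriptions of this kind go back
to Schofield \cite{Sch} and to \cite{DW}. For general $w$ the relevant variety can be singular, and two
of the three flags are in special position, so transversality and the cup product are not available.
We work on a Bott--Samelson resolution, whose fixed components are Bott--Samelson varieties of a Levi
subgroup. This is what makes the recursion close up. A statement in Schubert calculus for flags in
special position then comes out as a consequence (Corollary~\ref{cor:schubert}).

We do not solve the saturation problem. In particular, the conjecture of Kapovich--Millson \cite{KM}
for simply-laced groups, proved in type $A$ in \cite{KT} and in type $D$ in the preprint \cite{OAI}, is
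not settled here in type $E$. Our results give only an asymptotic statement for regular weights
(Corollary~\ref{cor:eventual}).

Section~\ref{sec:cones} introduces the cones, and Section~\ref{sec:gal} defines galleries and states
the theorems. Sections~\ref{sec:bs} and~\ref{sec:stab} describe the fixed components and the
stabilizers of semistable points. The theorems are proved in Sections~\ref{sec:proof}
and~\ref{sec:walls}, and Section~\ref{sec:cons} draws some consequences.

\section{Kostant--Kumar cones}\label{sec:cones}

\subsection{}
We assume that the derived group $G'$ of $G$ is simply connected; Levi subgroups inherit this
property. Fix opposite Borel subgroups $B,B^-$ meeting in the torus $T$. Let $P$ be the character
lattice of $T$ and $P_\R=P\otimes\R$. The simple roots $\alpha_i$ and simple reflections $s_i$ are
indexed by $i\in S$. We write $\omega_i^\vee$ for the fundamental coweights, taken in the span of the
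coroots. For $J\subseteq S$, let $L_J\supseteq T$ be the standard Levi subgroup, $W_J$ its Weyl group
and $Q_J$ its root lattice, and put $Q=Q_S$. The set of indices occurring in a reduced word for $w$ is
$\supp(w)$.

A triple $\bt=(\lmn)\in P_\R^3$ is {\em dominant}, {\em regular} or {\em integral} if each of its
entries is respectively dominant, strictly dominant or in $P$. We write $c(\bt;w)=\lrw$, and we put
\[ \E=\{(\lmn)\in P_\R^3:\ \lambda+\mu-\nu\in\R Q\}. \]

\begin{definition}
The {\em Kostant--Kumar cone} $\cone(w)\subseteq\E$ is the convex cone generated by the set
$\Sigma(w)$ of dominant integral triples with $c(\bt;w)>0$. For $y\in W_J$, we write $c_J(\bt;y)$ and
$\cone_J(y)\subseteq P_\R^3$ for the multiplicity and the cone formed in the group $L_J$.
\end{definition}

\subsection{}
We use the following known facts. They are usually stated for simple Lie algebras, and extend to $G$ by
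taking products and keeping track of the central character.

\begin{proposition}\label{prop:known}
Let $\bt=(\lmn)$ be dominant and integral, and let $I=\supp(w)$.
\begin{enumerate}
\item If $u\le w$ then $c(\bt;u)\le c(\bt;w)$. Also $\lrw=c_{\mu\lambda}^{\,\nu}(w^{-1})$.
\item $c(\bt;w)=c_I(\bt;w)$, and this vanishes unless $\lambda+\mu-\nu\in Q_I$.
\item If $c(\bt;w)>0$, then $\nu-\lambda$ is a weight of the Demazure module $V_w(\mu)$.
\item If $\nu=\lambda+w\mu$, then $c(\bt;w)=1$.
\end{enumerate}
\end{proposition}

Parts (1)--(3) are in \cite[\S2]{KRV}, and (4) is a case of Kostant's refinement of the PRV conjecture,
proved in \cite{Kumar}.

\begin{lemma}\label{lem:span}
Let $I=\supp(w)$. The group generated by $\Sigma(w)$ consists of all integral triples with
$\lambda+\mu-\nu\in Q_I$. In particular, $\cone(w)$ spans $\E$ if $I=S$.
\end{lemma}
\begin{proof}
One inclusion is Proposition~\ref{prop:known}(2). By (1) and (4), $\Sigma(w)$ contains all the dominant
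integral triples $(\lambda,\mu,\lambda+\mu)$. For $i\in I$ it also contains
\begin{equation}\label{eq:ui}
\mathbf u_i=(\varpi_i,\ \varpi_i,\ 2\varpi_i-\alpha_i),
\end{equation}
where $\varpi_i\in P$ is a fundamental weight. These triples generate the stated group.
\end{proof}

\subsection{The Bott--Samelson model}\label{sec:model}
Let $\bi=(i_1,\dots,i_p)$ be a word in $S$, not necessarily reduced. Its {\em Demazure product} is the
Bruhat-largest element $w\in W$ that is the product of a subword. An {\em $i$-line} in $G/B$ is a fibre
of the projection to the flag variety of the $i$-th minimal parabolic. Let
\begin{align*}
Z(\bi)&=\{(b_0,\dots,b_p)\in(G/B)^{p+1}:\ b_{j-1},b_j\text{ lie on a common $i_j$-line for all }j\},\\
\X&=\X_G(\bi)=Z(\bi)\times G/B^-.
\end{align*}
Then $\X$ is a smooth irreducible projective $G$-variety. Keeping only $b_0$, $b_p$ and the last factor
gives a map
\[ \pi:\X\to\Fl:=G/B\times G/B\times G/B^-. \]

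For a dominant integral triple $\bt$, put $\V=V(\lambda)\otimes V(\mu)\otimes V(\nu)^*$, and let
$v_{-\nu}\in V(\nu)^*$ be a lowest weight vector. A point $\xi=(g_1B,g_2B,g_3B^-)\in\Fl$ determines, up
to a scalar, the vector
\[ \hat\xi=g_1v_\lambda\otimes g_2v_\mu\otimes g_3v_{-\nu}\in\V. \]
For $x\in\X$ we write $\hat x$ for the vector of $\pi(x)$. Let $\LL_\bt$ be the pullback to $\X$ of
$\mathcal O(1)$ on $\mathbb P(\V)$.

\begin{thm}\label{thm:kumar} (Kumar)
Every section of $\LL_\bt$ is the restriction of a linear form on $\V$, and
$H^0(\X,\LL_\bt)\cong K(\lambda,w,\mu)^*\otimes V(\nu)$. Hence $c(\bt;w)=\dim H^0(\X,\LL_\bt)^G$.
\end{thm}

For reduced words this is \cite[\S2]{Kumar}. The general case follows, because any Bott--Samelson
variety maps onto the Schubert variety of the Demazure product, and its structure sheaf pushes forward
to the structure sheaf \cite[Ch.~3]{BrK}.

The ring $\bigoplus_\bt H^0(\X,\LL_\bt)^G$ is therefore a domain and a quotient of the finitely
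generated ring $\bigoplus_\bt(\V^*)^G$. As in the argument of Brion and Knop for $w_0$ (see \cite{El}),
it follows that $\Sigma(w)$ is a finitely generated semigroup. So $\cone(w)$ is a rational polyhedral
cone, and an integral triple lies in it exactly when a positive multiple lies in $\Sigma(w)$.

Call a vector of $\V$ {\em semistable} if some homogeneous $G$-invariant polynomial of positive degree
is nonzero on it. Call a point of $\X$ or $\Fl$ semistable for $\bt$ if its vector is. By
Theorem~\ref{thm:kumar} and complete reducibility,
\begin{equation}\label{eq:ss}
\bt\in\cone(w)\iff\X\text{ has a point that is semistable for }\bt.
\end{equation}

\section{Galleries and the main theorems}\label{sec:gal}

\subsection{}
By Proposition~\ref{prop:known}(2), $\cone(w)$ is the set of dominant triples in $\cone_I(w)$, where
$I=\supp(w)$. For a torus the cone is $\{\lambda+\mu=\nu\}$. So until the end of
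Section~\ref{sec:walls} we assume that $\supp(w)=S\ne\emptyset$, and we fix a reduced word
$\bi=(i_1,\dots,i_p)$ for $w$.

Let $k\in S$, and put $\omega=\omega_k^\vee$ and $J=S\setminus\{k\}$. For $\gamma\in W\omega$, let
$z_\gamma$ be the shortest element of $W$ with $z_\gamma\gamma=\omega$, and let $\ell(\gamma)$ be the
number of positive roots $\alpha$ with $\langle\alpha,\gamma\rangle<0$. Since $z_\gamma$ is the minimal
element of $W_Jz_\gamma$, it takes dominant weights to weights that are dominant for $L_J$. Deodhar's
lemma on minimal coset representatives says that
\begin{equation}\label{eq:deo}
\begin{cases}
z_{s_i\gamma}=z_\gamma s_i&\text{if }\langle\alpha_i,\gamma\rangle\ne0,\\
z_\gamma\alpha_i=\alpha_a\text{ for some }a\in J&\text{if }\langle\alpha_i,\gamma\rangle=0.
\end{cases}
\end{equation}

\begin{definition}
A {\em gallery} of type $k$ is a sequence $\Gamma=(\gamma_0,\dots,\gamma_p;\delta)$ in $W\omega$ with
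$\gamma_j\in\{\gamma_{j-1},s_{i_j}\gamma_{j-1}\}$ for $1\le j\le p$. Its $j$-th step is {\em neutral}
if $\langle\alpha_{i_j},\gamma_j\rangle=0$, and {\em negative} if
$\langle\alpha_{i_j},\gamma_j\rangle<0$. We write $n(\Gamma)$ for the number of negative steps.
\end{definition}

By \eqref{eq:deo}, each neutral step gives a letter $a\in J$, defined by
$z_{\gamma_j}\alpha_{i_j}=\alpha_a$. Let $\ba(\Gamma)$ be the word formed by these letters, in order,
and let $y(\Gamma)\in W_J$ be its Demazure product. For $\bt=(\lmn)$ we set
\[
\bt^\Gamma=(z_{\gamma_0}\lambda,\ z_{\gamma_p}\mu,\ z_\delta\nu),\qquad
\phi_\Gamma(\bt)=\langle\lambda,\gamma_0\rangle+\langle\mu,\gamma_p\rangle-\langle\nu,\delta\rangle .
\]

\begin{definition}\label{def:adm}
The gallery $\Gamma$ is {\em admissible} if:
\begin{enumerate}
\item[(A1)] $\ell(\delta)=\ell(\gamma_0)+n(\Gamma)$;
\item[(A2)] $\supp(y(\Gamma))=J$;
\item[(A3)] $\bt^\Gamma\in\cone_J(y(\Gamma))$ for at least one regular triple $\bt$.
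\end{enumerate}
\end{definition}

Once the cones of $L_J$ are known, (A3) asks only whether an explicit system of linear inequalities
has a solution.

\subsection{}
Call a facet of $\cone(w)$ {\em regular} if it contains a regular triple. Our main results are the
following.

\begin{thm}\label{thm:main}
For every admissible gallery $\Gamma$, the inequality $\phi_\Gamma\ge0$ holds on $\cone(w)$ and
defines a regular facet. This gives a bijection from the admissible galleries, of all types $k\in S$,
onto the regular facets of $\cone(w)$.
\end{thm}

\begin{thm}\label{thm:red}
Let $\Gamma$ be an admissible gallery. For every dominant integral triple $\bt\in\E$ with
$\phi_\Gamma(\bt)=0$,
\[ c(\bt;w)=c_J(\bt^\Gamma;\,y(\Gamma)). \]
\end{thm}

Every other facet is defined by a dominance inequality. Let $j$ be a neighbour of $i$ in the Dynkin
diagram. Call it a {\em left} neighbour if $s_js_i\le w$, and a {\em right} neighbour if $s_is_j\le w$.
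Since $\supp(w)=S$, it is at least one of the two.

\begin{thm}\label{thm:walls}
Let $i\in S$.
\begin{enumerate}
\item $\langle\lambda,\alpha_i^\vee\rangle\ge0$ defines a facet of $\cone(w)$ if and only if $i$ has a
left neighbour.
\item $\langle\mu,\alpha_i^\vee\rangle\ge0$ defines a facet if and only if $i$ has a right neighbour.
\item $\langle\nu,\alpha_i^\vee\rangle\ge0$ defines a facet if and only if some neighbour of $i$ is
both left and right.
\end{enumerate}
\end{thm}

Thus $\cone(w)$ is cut out of $\E$ by the inequalities of Theorems~\ref{thm:main} and~\ref{thm:walls},
and none of them can be omitted.

\begin{example}
Take $G=GL_3$ and $w=s_1s_2$, and write weights as decreasing triples of numbers. The elements of
$W\omega_k^\vee$ correspond to the $k$-element subsets of $\{1,2,3\}$. There are six admissible
galleries:
\[
\begin{array}{ll@{\qquad\qquad}ll}
(1,1,1;1):&\lambda_1+\mu_1\ge\nu_1,&(12,12,12;12):&\lambda_3+\mu_3\le\nu_3,\\
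(2,1,1;2):&\lambda_2+\mu_1\ge\nu_2,&(12,12,13;13):&\lambda_3+\mu_2\le\nu_2,\\
(3,3,2;3):&\lambda_3+\mu_2\ge\nu_3,&(13,23,23;23):&\lambda_2+\mu_1\le\nu_1.
\end{array}
\]
In the second column we have used $|\lambda|+|\mu|=|\nu|$. The first two rows are Weyl inequalities,
while those in the last row fail on $\cone(w_0)$. The only dominance inequalities needed are
$\lambda_2\ge\lambda_3$ and $\mu_1\ge\mu_2$.
\end{example}

\section{Fixed components of the Bott--Samelson model}\label{sec:bs}

\subsection{}
Keep $k$, $\omega$ and $J$ as above, and write $L=L_J$ and $\X=\X_G(\bi)$. Let $\tau:\C^*\to T\cap G'$
be a positive multiple of $\omega$; its centralizer is $L$. We measure weights of $\tau$ by pairing
with $\omega$. Let $\Par\supseteq B^-$ be the parabolic subgroup whose Lie algebra is the part of
$\mathfrak g$ of weight $\le0$. Let $\mathfrak u$ be the part of weight $>0$, and put
$d=\dim\mathfrak u=\dim G/\Par$.

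For a connected component $C$ of $\X^\tau$, put
\[ C^+=\{x\in\X:\ \lim_{s\to\infty}\tau(s)x\in C\}. \]
By Bia{\l}ynicki-Birula's theorem \cite{BB}, $C^+$ is smooth, irreducible and locally closed, and its
tangent space at $x\in C$ is the part of $T_x\X$ of weight $\le0$. It is stable under $\Par$, so we
have a map
\[ \eta_C:G\times^{\Par}C^+\to\X,\qquad[g,x]\mapsto gx. \]

\begin{proposition}\label{prop:fixed}
The components $C=C_\Gamma$ of $\X^\tau$ are indexed by the galleries $\Gamma$ of type $k$, in such a
way that:
\begin{enumerate}
\item there is an $L$-isomorphism $C\cong\X_L(\ba(\Gamma))$ under which $\LL_\bt$ restricts to
$\LL_{\bt^\Gamma}$;
\item $\codim C^+=\ell(\gamma_0)+n(\Gamma)+d-\ell(\delta)$;
\item for $x\in C^+$, the largest weight occurring in $\hat x$ is $\phi_\Gamma(\bt)$, and the component
of $\hat x$ of that weight is a vector for $\lim_{s\to\infty}\tau(s)x$.
\end{enumerate}
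\end{proposition}
\begin{proof}
The components of $(G/B)^\tau$ are the orbits $Lz_\gamma B/B\cong L/(B\cap L)$, for
$\gamma\in W\omega$. Those of $(G/B^-)^\tau$ are the orbits $Lz_\delta B^-/B^-\cong L/(B^-\cap L)$.

Consider the $i$-line through $lz_\gamma B$, where $l\in L$. Its tangent space at that point has weight
$-\langle\alpha_i,\gamma\rangle$. If this is nonzero, the line has two fixed points. By \eqref{eq:deo}
they are $lz_\gamma B$ and $lz_{s_i\gamma}B$, and both correspond to the same point $l(B\cap L)$. If it
is zero, the line is fixed pointwise, and by \eqref{eq:deo} it corresponds to the $a$-line through
$l(B\cap L)$, where $z_\gamma\alpha_i=\alpha_a$. So the fixed points with $b_j\in Lz_{\gamma_j}B/B$ for
all $j$ and last coordinate in $Lz_\delta B^-/B^-$ form a copy of $\X_L(\ba(\Gamma))$, and these copies
partition $\X^\tau$. The vectors $z_{\gamma_0}v_\lambda$ and $z_{\gamma_p}v_\mu$ are highest weight
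vectors for $L$, and $z_\delta v_{-\nu}$ is a lowest weight vector. This proves (1).

For (2) we count the positive weights on $T_x\X$ at $x\in C$, using the tower of $\mathbb P^1$-bundles
that defines $Z(\bi)$. The coordinate $b_0$ contributes $\ell(\gamma_0)$ of them. The $j$-th fibre
contributes one if the $j$-th step is negative, and none otherwise. The last factor contributes one for
each positive root $\alpha$ with $\langle\alpha,\delta\rangle>0$, and there are $d-\ell(\delta)$ such
roots.

The vectors of points of $C$ have weight $\phi_\Gamma(\bt)$. Part (3) follows, since the map
$\X\to\mathbb P(\V)$ commutes with limits.
\end{proof}

In particular, (A1) says that the source and target of $\eta_C$ have the same dimension.

\subsection{}
Write $\V_0$ and $\V_{\le0}$ for the parts of $\V$ of weight $0$ and of weight $\le0$. The space
$\V_{\le0}$ is stable under $\Par$. We need the following case of a theorem of Luna \cite{Luna}, which
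states that $Y^H/\!\!/N_G(H)\to Y/\!\!/G$ is finite for any affine $G$-variety $Y$ and reductive
subgroup $H$.

\begin{thm}\label{thm:luna} (Luna)
The ring $\C[\V_0]^L$ is integral over the image of $\C[\V]^G$. In particular, a vector of $\V_0$ that
is semistable for $L$ is semistable for $G$.
\end{thm}

\section{Stabilizers of semistable points}\label{sec:stab}

\subsection{}
For $\bt\in\E$, let $\cork(\bt)$ be the largest value of $|S\setminus I|$ over the subsets
$I\subseteq S$ such that
\begin{equation}\label{eq:cork}
z_1\lambda+z_2\mu-z_3\nu\in\R Q_I\qquad\text{for some }z_1,z_2,z_3\in W.
\end{equation}
The triples with $\cork(\bt)\ge m$ form a finite union of rational subspaces of codimension $m$ in
$\E$.

\begin{lemma}\label{lem:stab}
Let $\bt\in\E$ be regular and integral. If $\xi\in\Fl$ is semistable for $\bt$, then
$\dim G'_\xi\le\cork(\bt)$.
\end{lemma}
\begin{proof}
The connected centre of $G$ acts trivially on $\V$, so $G$ and $G'$ have the same orbits. The
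stabilizer of a semistable line acts on it through a finite group, because it preserves an invariant
that is nonzero there. So $\dim G'_\xi=\dim G'_{\hat\xi}$.

The closure of $G\hat\xi$ contains a closed orbit. It consists of semistable vectors of points of
$\Fl$, and its stabilizers are at least as large in dimension. We may therefore assume that $G\hat\xi$
is closed. Then $G'_{\hat\xi}$ is reductive by Matsushima's theorem. Since $\bt$ is regular, it lies in
a Borel subgroup. So its identity component is a torus $A$.

After conjugation, $A\subseteq T$ and the centralizer of $A$ is a standard Levi subgroup $L_I$. Then
$\dim A\le|S\setminus I|$. Since $A$ fixes $\xi$, we can write $\xi=(l_1z_1B,l_2z_2B,l_3z_3B^-)$ with
$l_m\in L_I$ and $z_m\in W$. The connected centre of $L_I$ acts on $\hat\xi$ by the character
$z_1\lambda+z_2\mu-z_3\nu$. This action is trivial by semistability, which gives \eqref{eq:cork}.
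\end{proof}

\subsection{}
The next lemma shows that a semistable point usually has at most one parabolic of type $k$ along which
it degenerates without becoming unstable.

\begin{lemma}\label{lem:unique}
Let $\bt\in\E$ be regular and integral with $\cork(\bt)\le1$. Let $\xi\in\Fl$ be semistable for $\bt$,
with $G'_\xi$ finite. If $g_1\hat\xi$ and $g_2\hat\xi$ both lie in $\V_{\le0}$, then $g_2\in\Par g_1$.
\end{lemma}
\begin{proof}
We may multiply $g_1$ and $g_2$ on the left by elements of $B^-$. By the Bruhat decomposition we may
thus assume that $g_2=\dot zg_1$, where $\dot z$ represents $z\in W$. Every $T$-weight occurring in
$v=g_1\hat\xi$ then pairs nonpositively with both $\omega$ and $\omega'=z^{-1}\omega$.

Take the limit of $v$ along $\omega$ and then along $\omega'$. Invariants keep their values, so the
result is a semistable vector of a point of $\Fl$, and it is fixed by both one-parameter subgroups. By
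Lemma~\ref{lem:stab}, $\omega'$ is proportional to $\omega$, so $\omega'=\pm\omega$. If
$\omega'=-\omega$, then $v\in\V_0$, which contradicts the finiteness of $G'_\xi$. Hence $z\in W_J$ and
$\dot z\in\Par$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:red}}\label{sec:proof}

\subsection{Birationality}
For a gallery $\Gamma$, let $F_\Gamma$ be the cone of dominant triples $\bt$ with
$\bt^\Gamma\in\cone_J(y(\Gamma))$.

\begin{proposition}\label{prop:birational}
Let $\Gamma$ be admissible and $C=C_\Gamma$.
\begin{enumerate}
\item $F_\Gamma$ spans the hyperplane $\phi_\Gamma=0$ of $\E$.
\item $\eta_C$ is birational.
\item No other admissible gallery has the same $(\gamma_0,\gamma_p,\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By (A2) and Lemma~\ref{lem:span} for $L$, the triples $\bt$ with $\bt^\Gamma\in\cone_J(y(\Gamma))$
form a convex cone spanning the space
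\[ \{z_{\gamma_0}\lambda+z_{\gamma_p}\mu-z_\delta\nu\in\R Q_J\}=\E\cap\{\phi_\Gamma=0\}. \]
By (A3) this cone meets the open set of regular triples, so its dominant part has the same span.

(2) By (1), we can choose a regular integral $\bt\in F_\Gamma$ with $\cork(\bt)=1$. By \eqref{eq:ss}
for $L$ and Proposition~\ref{prop:fixed}(1), there is $x\in C$ such that $\hat x\in\V_0$ is semistable
for $L$. It is semistable for $G$ by Theorem~\ref{thm:luna}. By Lemma~\ref{lem:stab}, the Lie algebra
of $G'_{\pi(x)}$ is the line spanned by $\omega$. So the infinitesimal action $\mathfrak u\to T_x\X$ is
injective. Its image has positive weights, and the part of $T_x\X$ of positive weight has dimension $d$
by (A1). Hence
\[ T_x\X=\mathfrak u\cdot x\oplus T_xC^+. \]
The differential of $\eta_C$ at $[1,x]$ is therefore onto, and $\eta_C$ is dominant.

Since $\cone(w)$ spans $\E$, it contains a regular integral triple $\bt_0$ with $\cork(\bt_0)=0$. Let
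$\X^\circ$ be the set of points that are semistable for both $\bt$ and $\bt_0$. It is open, dense and
$G$-stable. For $x\in\X^\circ$, the group $G'_{\pi(x)}$ is finite by Lemma~\ref{lem:stab}. If $g_1x$
and $g_2x$ lie in $C^+$, then their vectors for $\bt$ lie in $\V_{\le0}$, and Lemma~\ref{lem:unique}
gives $g_2\in\Par g_1$. So $\eta_C$ is injective over $\X^\circ$. In characteristic zero this makes it
birational.

(3) Let $\Gamma'$ be admissible with the same $(\gamma_0,\gamma_p,\delta)$, and put $C'=C_{\Gamma'}$.
Both $\eta_C$ and $\eta_{C'}$ are dominant, so there are $x\in\X^\circ$ and $g_1,g_2\in G$ with
$g_1x\in C^+$ and $g_2x\in C'^+$. Since $\phi_{\Gamma'}=\phi_\Gamma$, Lemma~\ref{lem:unique} again gives
$g_2\in\Par g_1$. So $C^+$ meets $C'^+$, and $\Gamma=\Gamma'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}
Let $C=C_\Gamma$. By Theorem~\ref{thm:kumar} for $G$ and for $L$, it is enough to prove that
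restriction
\[ H^0(\X,\LL_\bt)^G\longrightarrow H^0(C,\LL_\bt)^L \]
is bijective. Since $\phi_\Gamma(\bt)=0$, the vectors of points of $C^+$ lie in $\V_{\le0}$, and the
projection $q:\V_{\le0}\to\V_0$ sends them to vectors of points of $C$. On $\V_{\le0}$, every
$L$-invariant polynomial factors through $q$, because it is invariant under $\tau$.

A $G$-invariant section comes from a $G$-invariant linear form on $\V$. If it vanishes on $C$, then it
vanishes on $C^+$, and so on the dense set $G\cdot C^+$. This proves injectivity.

Now take an $L$-invariant section on $C$. By Theorem~\ref{thm:kumar} for $L$ and complete reducibility,
it comes from an $L$-invariant linear form $\sigma$ on $\V$. The restriction of $\sigma$ to
$\V_{\le0}$ is $\Par$-invariant, since the unipotent radical of $\Par$ does not change the value of
$q$. So $\sigma$ defines a $G$-invariant section of $\eta_C^*\LL_\bt$. By
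Proposition~\ref{prop:birational}(2), this is the pullback of a $G$-invariant rational section
$\tilde\sigma$ of $\LL_\bt$.

By Theorem~\ref{thm:luna}, there are $f_m\in\C[\V]^G$, homogeneous of degree $m$, such that
\[ \sigma^N+f_1\sigma^{N-1}+\dots+f_N=0 \]
on $\V_0$. All the terms factor through $q$, so the equation holds on $\V_{\le0}$. Hence $\tilde\sigma$
satisfies the same monic equation on $\X$, with $f_m$ viewed as a regular section of
$\LL_\bt^{\otimes m}$. Since $\X$ is normal, $\tilde\sigma$ is regular. Its pullback by $\eta_C$ agrees
with the section defined by $\sigma$ on a dense open set, and hence everywhere. So $\tilde\sigma$
restricts to the given section on $C$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: from galleries to facets}
Let $\Gamma$ be admissible and $\bt\in\Sigma(w)$. The semistable points for $\bt$ form a nonempty
$G$-stable open set, so by Proposition~\ref{prop:birational}(2) one of them lies in $C_\Gamma^+$. Its
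vector cannot tend to $0$ along $\tau$. By Proposition~\ref{prop:fixed}(3), $\phi_\Gamma(\bt)\ge0$.

By Theorem~\ref{thm:red}, the face of $\cone(w)$ on which $\phi_\Gamma$ vanishes is $F_\Gamma$. It is a
regular facet by Proposition~\ref{prop:birational}(1) and (A3).

The facet determines $\phi_\Gamma|_\E$ up to a positive scalar. Since $\E\supseteq(\R Q)^3$, it
determines $(\gamma_0,\gamma_p,\delta)$ up to a positive scalar. A ray contains at most one Weyl
conjugate of a fundamental coweight, so $k$ and $(\gamma_0,\gamma_p,\delta)$ are determined exactly. By
Proposition~\ref{prop:birational}(3), distinct admissible galleries give distinct facets.

\subsection{Proof of Theorem~\ref{thm:main}: from facets to galleries}
Let $F$ be a regular facet. Choose a regular integral triple $\bt$ in its relative interior with
$\cork(\bt)\le1$.

For $x\in\X$, let $z_1,z_2,z_3\in W$ index the $B^-$-orbits of the three coordinates of $\pi(x)$, and
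put $\chi_x(\bt)=z_1\lambda+z_2\mu-z_3\nu$. This $T$-weight occurs in $\hat x$, and all the others are
obtained from it by subtracting positive roots. By the Hilbert--Mumford criterion, $x$ is semistable
for a dominant integral triple $\bt'\in\E$ if and only if
\begin{equation}\label{eq:hm}
\langle\chi_{gx}(\bt'),\omega_k^\vee\rangle\ge0\qquad\text{for all }g\in G\text{ and }k\in S.
\end{equation}
This is a finite system of linear inequalities in $\bt'$.

Let $x$ be semistable for $\bt$. If the inequalities \eqref{eq:hm} were all strict at $\bt$, then by
\eqref{eq:ss} every rational triple of $\E$ near $\bt$ would lie in $\cone(w)$. This is false, so
equality holds for some $g$ and $k$. Take $\tau$ for this $k$. Then $\tau(s)g\hat x$ converges as
$s\to\infty$, and its limit is semistable. So $gx\in C^+$ for a fixed component $C$ that contains a
semistable point.

There are finitely many pairs $(k,C)$, and the semistable points are dense in the irreducible variety
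$\X$. Hence there is a gallery $\Gamma$ such that $C=C_\Gamma$ contains a semistable point $x_0$ and
$\eta_C$ is dominant. We claim that $\Gamma$ is admissible.

Dominance gives $\codim C^+\le d$. Lemma~\ref{lem:stab} shows, as before, that $\mathfrak u$ injects
into the part of $T_{x_0}\X$ of positive weight, so $\codim C^+\ge d$. This is (A1). The point $x_0$ is
semistable for $L$, so $\bt^\Gamma\in\cone_J(y(\Gamma))$, which is (A3). By Lemma~\ref{lem:span} for
$L$, condition \eqref{eq:cork} then holds with $I=\supp(y(\Gamma))\subseteq J$. Since
$\cork(\bt)\le1$, we get $I=J$, which is (A2).

Finally, $\phi_\Gamma$ is nonnegative on $\cone(w)$ and vanishes at the relative interior point $\bt$
of $F$. So it vanishes on $F$, and $F=F_\Gamma$. \qed

\begin{remark}
An admissible gallery moves at every negative step. Indeed, suppose that step $j$ is negative and
$\gamma_j=\gamma_{j-1}$. Then $C$ lies in the smooth $G$-stable divisor $\{b_{j-1}=b_j\}$, whose normal
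weight along $C$ is positive. So $C^+$ lies in this divisor too, and $\eta_C$ is not dominant.
Admissible galleries are thus a parabolic version of Deodhar's distinguished subexpressions \cite{Deo}.
\end{remark}

\section{Proof of Theorem~\ref{thm:walls}}\label{sec:walls}

\subsection{}
In this section we write $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$, and likewise $\mu_i$ and
$\nu_i$. We use $(\lambda,\mu,\beta)$ as coordinates on $\E$, where
$\beta=\lambda+\mu-\nu=\sum_mb_m\alpha_m$. For a neighbour $j$ of $i$, put
$a_j=-\langle\alpha_j,\alpha_i^\vee\rangle>0$.

Let $j$ be a right neighbour. Take $\mu=\varpi_j$, take $\lambda$ with $\lambda_i=a_j$ and all other
coordinates large, and put $\nu=\lambda+s_is_j\mu$. By Proposition~\ref{prop:known}(1) and (4), this is
a triple $\mathbf r_j\in\Sigma(w)$, and it has
\[ (\lambda_i,\mu_i,\nu_i)=(a_j,0,0),\qquad\beta=\alpha_j+a_j\alpha_i. \]
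For a left neighbour $j$, exchanging $\lambda$ and $\mu$ gives $\mathbf l_j\in\Sigma(w)$ with the same
$\beta$ and with $(\lambda_i,\mu_i,\nu_i)=(0,a_j,0)$.

Suppose that $i$ has a left neighbour $j$. The face $\lambda_i=0$ contains the dominant triples with
$\beta=0$ and $\lambda_i=0$, the triples $\mathbf u_m$ of \eqref{eq:ui} for $m\ne i$, and
$\mathbf l_j$. These span the hyperplane $\lambda_i=0$, so the face is a facet.

Suppose that $j$ is both a left and a right neighbour. The face $\nu_i=0$ contains $\mathbf u_m$
whenever $m$ is not a neighbour of $i$ (including $m=i$), and one of $\mathbf l_m,\mathbf r_m$ for each
neighbour $m$. So the values of $\beta$ on this face span $\R Q$. The span of the face also contains
$\mathbf r_j-\mathbf l_j$ and the triples with $\beta=0$ and $\lambda_i=\mu_i=0$. These span
$\{\beta=0,\ \nu_i=0\}$. Hence the face is a facet.

\subsection{}
Conversely, suppose that no neighbour of $i$ is both left and right. In a reduced word, two occurrences
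of $i$ are separated by a neighbour of $i$. So $i$ occurs exactly once in $\bi$, the left neighbours
occur only before it, and the right neighbours only after it. Put
\[
\psi=\lambda_i-b_i+\sum_{j\text{ left}}a_jb_j,\qquad
\psi'=\mu_i-b_i+\sum_{j\text{ right}}a_jb_j .
\]
In terms of the Chevalley generators, $V_w(\mu)$ is spanned by the vectors
$f_{i_1}^{m_1}\cdots f_{i_p}^{m_p}v_\mu$. In such a vector of weight $\mu-\beta$, the factor
$f_i^{b_i}$ is applied to a vector that is killed by $e_i$ and has $\alpha_i^\vee$-weight
$\mu_i+\sum_{j\text{ right}}a_jb_j$. The result is zero unless $\psi'\ge0$. By
Proposition~\ref{prop:known}(3), $\psi'\ge0$ on $\cone(w)$. By the symmetry in
Proposition~\ref{prop:known}(1), also $\psi\ge0$.

Now $\nu_i=\psi+\psi'$ is a sum of two linearly independent forms that are nonnegative on $\cone(w)$,
so it does not define a facet. If $i$ has no left neighbour at all, the same applies to
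$\lambda_i=\psi+b_i$. This proves (1) and (3), and (2) follows from (1) by symmetry. \qed

\section{Some consequences}\label{sec:cons}

\subsection{Schubert calculus for flags in special position}
For $w=w_0$, the regular facets correspond to structure constants equal to $1$ in the Belkale--Kumar
product \cite{BK,Res}. Definition~\ref{def:adm} mentions no intersection number, but it forces the same
value for every $w$.

\begin{corollary}\label{cor:schubert}
Let $\supp(w)=S$ and let $\Gamma$ be admissible. For general $g\in G$, the three Schubert cells
\[ Bz_{\gamma_0}^{-1}\Par/\Par,\qquad wBz_{\gamma_p}^{-1}\Par/\Par,\qquad gB^-z_\delta^{-1}\Par/\Par \]
have exactly one point in common.
\end{corollary}
\begin{proof}
Take $\bt$ and $\X^\circ$ as in the proof of Proposition~\ref{prop:birational}. The variety $Z(\bi)$
has an open $G$-orbit, which maps isomorphically onto the orbit of $(B,wB)$. So for general $g$ there
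is $x\in\X^\circ\cap G\cdot C_\Gamma^+$ with $\pi(x)=(B,wB,gB^-)$. A point $h\Par$ lies in the three
cells exactly when
\[ h^{-1}\pi(x)\in\Par z_{\gamma_0}B/B\times\Par z_{\gamma_p}B/B\times\Par z_\delta B^-/B^-. \]
This holds if $h^{-1}x\in C_\Gamma^+$, so there is a common point. It implies
$h^{-1}\hat x\in\V_{\le0}$, so the point is unique by Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Factorization of refined Littlewood--Richardson coefficients}
Let $G=GL_n$ and $\supp(w)=S$. Identify $W\omega_k^\vee$ with the $k$-element subsets of
$\{1,\dots,n\}$. For a partition $\lambda$ and a subset $A$, let $\lambda_A$ be the partition formed by
the parts indexed by $A$. Then $z_A\lambda$ is the weight $(\lambda_A,\lambda_{A^c})$ of
$GL_k\times GL_{n-k}$, and Theorem~\ref{thm:red} takes the following form. For $w=w_0$ it is the
factorization theorem of \cite{KTT,DW}.

\begin{corollary}
Let $\Gamma=(A,\dots,A';D)$ be admissible, and write $y(\Gamma)=(y',y'')\in S_k\times S_{n-k}$. If
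$|\lambda|+|\mu|=|\nu|$ and $|\lambda_A|+|\mu_{A'}|=|\nu_D|$, then
\[
\lrw=c_{\lambda_A,\,\mu_{A'}}^{\,\nu_D}(y')\;\,c_{\lambda_{A^c},\,\mu_{A'^c}}^{\,\nu_{D^c}}(y'').
\]
\end{corollary}

\subsection{Eventual saturation for regular weights}
Theorem~\ref{thm:red} also shows that the regular part of the boundary of $\cone(w)$ carries no
congruence obstruction.

\begin{corollary}\label{cor:eventual}
Let $w\in W$ be arbitrary, and let $\bt\in\cone(w)$ be regular and integral with
$\lambda+\mu-\nu\in Q$. Then $c(N\bt;w)>0$ for all sufficiently large integers $N$.
\end{corollary}
\begin{proof}
We use induction on $|S|$, together with the equality $Q\cap\R Q_J=Q_J$. By
Proposition~\ref{prop:known}(2) we may assume that $\supp(w)=S$.

Suppose that $\bt$ is in the interior of $\cone(w)$ in $\E$. By Lemma~\ref{lem:span} it lies in the
group $\Lambda$ generated by $\Sigma(w)$. A finitely generated semigroup contains a translate of its
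normalization, so $\mathbf s+(\cone(w)\cap\Lambda)\subseteq\Sigma(w)$ for some $\mathbf s\in\Lambda$.
For large $N$ we have $N\bt-\mathbf s\in\cone(w)$, and hence $N\bt\in\Sigma(w)$.

Otherwise $\bt$ lies on a regular facet $F_\Gamma$. Then $\bt^\Gamma$ satisfies the hypotheses for
$L_J$ and $y(\Gamma)$, and Theorem~\ref{thm:red} completes the induction.
\end{proof}

\end{document}
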